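# On Sequencing Deteriorating Jobs under the $p$-Norms of Completion Time Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of ordering jobs on one machine when job $j$, if started at time $t$, takes $1+b_jt$ units of time, and the goal is to minimize the $p$-norm of the completion times. For $p=\infty$ it suffices to sort the jobs. For $p=1$ this is the problem $1\,|\,p_j=1+b_jt\,|\sum C_j$, which Mosheiov introduced in 1991 and whose complexity has been a central open question in time-dependent scheduling.

We prove that the problem is NP-hard for $p=1$ and for every fixed rational $p>1$. This holds even if the rates $b_j$ are pairwise distinct and lie in an arbitrary fixed interval of positive numbers. On the positive side, we show that for every $p\ge1$ some optimal order is V-shaped. From this we derive a fully polynomial-time approximation scheme that places no restriction on the rates.

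## 1 Introduction

A job *deteriorates* if it takes longer the later it is started. Fire fighting, cleaning and maintenance are the standard examples. In the basic linear model, all jobs need one unit of time when started at time $0$, and job $j$ needs $1+b_jt$ units when started at time $t$. The number $b_j\ge0$ is the *rate* of the job. Two objectives have received most of the attention:

**Makespan**, the completion time of the last job, and

**Total completion time**, the sum of the completion times of all jobs.

Both are norms of the same vector. Call $x_j=1+b_j$ the *factor* of job $j$, and let $x_{(i)}$ be the factor of the $i$th job of an order. Idle time never helps, so the completion times are

$$C_0=0,\qquad C_i=1+x_{(i)}C_{i-1}\quad(1\le i\le n).$$

With $\|C\|_p=(\sum_{i=1}^n C_i^p)^{1/p}$, the makespan is $\|C\|_\infty$ and the total completion time is $\|C\|_1$.

The choice of the norm matters already for five jobs with rates $0,1,2,3,4$. Each order below is optimal for exactly one of the three norms.

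| rates in order | completion times | $p=1$ | $p=2$ | $p=\infty$ |
|---|---|---|---|---|
| $4,3,0,1,2$ | $1,5,6,13,40$ | $\mathbf{65}$ | $\sqrt{1831}$ | $40$ |
| $4,3,1,0,2$ | $1,5,11,12,37$ | $66$ | $\mathbf{\sqrt{1660}}$ | $37$ |
| $4,3,2,1,0$ | $1,5,16,33,34$ | $89$ | $\sqrt{2527}$ | $\mathbf{34}$ |

The makespan is minimized by sorting the jobs by nonincreasing rate [3, 11]. For the total completion time, Mosheiov [13] showed that the rates in an optimal order first fall and then rise. This leaves exponentially many candidates, and it has remained unknown whether the best one can be found in polynomial time. The question is recorded as open in the surveys [5, 7] and is the subject of [9]. It was open even when the jobs may have different basic processing times.

**Problem definition, notations, and conventions.** For a fixed $p\ge 1$ we consider the following problem.

> **$p$-Norm Deterioration Scheduling ($p$-NDS)**
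> *Input:* Rational rates $b_1,\dots,b_n\ge0$ and a rational $k$.
> *Question:* Is there an order of the jobs with $\|C\|_p\le k$?

Numbers are encoded in binary. Any other common basic processing time only rescales the completion times. We write $[N]=\{1,\dots,N\}$, and $\Pi$ for the product of all factors. Unrolling the recurrence gives

$$C_i=\sum_{l=1}^{i}x_{(l+1)}x_{(l+2)}\cdots x_{(i)},\tag{1}$$

where the empty product is $1$.

**Our contributions.** Our main result is that $p$-NDS is NP-hard for every fixed rational $p\ge1$ (Theorem 1). The case $p=1$ answers Mosheiov's question. It also settles the version with job-dependent basic processing times (Corollary 1). Hardness does not depend on very small, very large or repeated rates, since the rates can be chosen pairwise distinct inside any fixed interval of positive numbers.

The reduction has features in common with that of Chen, Hermelin, and Sorge [4], who proved NP-hardness of finding $p$-norm centroids of binary strings for every rational $p>1$. They use the numerator and denominator of $p$ to size a gadget so that the first derivative of its cost vanishes exactly at an integral configuration. The positive second derivative then penalizes every deviation, and complementary pairs of strings turn convexity into local constraints. We use the numerator and denominator of $p$ to find pairs of positions between which the first derivative is indifferent. We fill them with pairs of jobs that deviate from a common value in opposite directions, and let the second derivative decide their orientation.

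We then give two positive results. Mosheiov's V-shape property holds for every real $p\ge1$ (Theorem 2), and for every fixed rational $p\geq 1$ there is a fully polynomial-time approximation scheme (FPTAS) for arbitrary rates (Theorem 3). Our reduction starts from Partition, so it proves NP-hardness in the ordinary sense. We do not decide strong NP-hardness.

**Related work.** If job $j$ takes $b_jt$ time units, the total completion time is minimized by sorting [14]. The closest earlier hardness result is due to Bachman, Janiak, and Kovalyov [1]. It concerns the total *weighted* completion time with processing times $a_j+b_jt$, so each job has three parameters. In our problem each job has only one.

For $1$-NDS, greedy algorithms were analyzed in [10], and further necessary conditions for optimality were found in [9]. Ocetkiewicz [15] gave an FPTAS for pairwise distinct rates that are bounded below by a positive constant. Theorem 1 shows that this case is NP-hard, and Theorem 3 removes both assumptions. The $p$-norm objective was studied by Gawiejnowicz and Kurc [8], who extended the V-shape property to $p$ sufficiently close to $1$. To our knowledge, neither the V-shape property for all $p$ nor an approximation scheme for $p>1$ was known.

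The second-order term in our reduction is a sum of variances, which we rewrite as a *half-product*. Minimizing completion time variance is NP-hard [12], and so is minimizing general half-products [2]. We cannot apply these results directly, because the schedule dictates most coefficients of our half-product. A quadratic encoding of Partition also underlies the recent NP-completeness proof for airplane refueling [17], a sequencing problem with fixed processing times.

## 2 NP-hardness for the $p$-norm of completion time vectors

We reduce from the NP-hard Partition problem [6]: given positive integers $c_1,\dots,c_r$, are there signs $\sigma_i\in\{-1,1\}$ with $\sum_i\sigma_ic_i=0$?

All factors in our instance will be very close to a constant $X>1$. To first order, the influence of a job on the objective is then proportional to $X^{-i}$ if $i$ jobs precede it in the first half of the order. It is proportional to $X^{-pi}$ if the job is $i$th from the end. For rational $p$ these two sequences have infinitely many common terms. The first-order term therefore fixes the order, except that the two jobs in each pair of tied positions may be exchanged.

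Two difficulties remain. For $p>1$ the two ends of the schedule behave differently, which creates an unwanted bias in each pair. We cancel it by a suitable choice of the values around which the pairs are centered. The second difficulty is that the interaction between pairs has coefficients that we cannot choose. We deal with this first. The following lemma combines three pairs into one rigid gadget whose effect on all other gadgets can be prescribed.

**Lemma 1.** *Fix a rational $\theta\in(0,1)$, and for $y\in\mathbb R^N$ let*

$$Q(y)=\sum_{1\le j<\ell\le N}(1-\theta^j)\,\theta^\ell\,y_jy_\ell .$$

*From an instance $c_1,\dots,c_r$ of Partition one can compute in polynomial time nonnegative integers $d_1,\dots,d_N$, where $N=3r$, and a rational $Q^*$ with the following properties. Let $Q_{\min}$ be the minimum of $Q(y)$ over all $y$ with $y_j=\pm d_j$ for all $j$.*

1. *For a yes-instance, $Q_{\min}=Q^*$.*
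2. *For a no-instance, $Q_{\min}\ge Q^*+1/2$.*

*Proof.* It suffices to find rational $d_j$, because clearing denominators only enlarges the gap.

Put $\alpha_j=1-\theta^j$ and $\beta_j=\theta^j$. Split $[N]$ into the triples $T_i=\{3i-2,3i-1,3i\}$. Let $Q_i$ consist of the terms of $Q$ with both indices in $T_i$, and let

$$A_i(y)=\sum_{j\in T_i}\alpha_jy_j,\qquad B_i(y)=\sum_{j\in T_i}\beta_jy_j .$$

We also regard $Q_i,A_i,B_i$ as functions on $\mathbb R^3$. Then

$$Q(y)=\sum_iQ_i(y)+\sum_{i<l}A_i(y)B_l(y).\tag{2}$$

The vector $\nu=(\theta,\,-1-\theta,\,1)$ satisfies $\nu_1+\nu_2+\nu_3=0$ and $\nu_1+\theta\nu_2+\theta^2\nu_3=0$. Hence $A_i(\nu)=B_i(\nu)=0$ for every $i$. Next define

$$u_i=(2c_i-e_i,\ e_i,\ 0),\qquad e_i=\frac{c_i\,(2-\theta^{-(3i-2)})}{1-\theta}.$$

Then $B_i(u_i)=c_i$, and the entries of $u_i$ sum to $2c_i$, so $A_i(u_i)=c_i$ as well. Put

$$\Omega=\frac{4\theta^{-N}}{1-\theta}\sum_ic_i,\qquad \gamma=(1-\theta)\theta^{N+2},\qquad D=\lceil 14r^2\Omega/\gamma\rceil .$$

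We have $c_i\le\Omega$, $\|u_i\|_1\le\Omega\le D$ and $\|\nu\|_1\le4$. Let $v_i=D^i\nu+u_i$, and let the numbers $d_j$ with $j\in T_i$ be the absolute values of the entries of $v_i$. Finally, let

$$Q^*=\sum_iQ_i(v_i)-\tfrac12\sum_ic_i^2 .$$

All these numbers have polynomial length.

Let $y_j=\pm d_j$ for all $j$. Call $T_i$ *aligned* if $y$ equals $v_i$ or $-v_i$ on $T_i$. Suppose that all triples are aligned, with signs $\sigma_i$. Then $A_i(y)=B_i(y)=\sigma_ic_i$, and (2) gives

$$Q(y)=Q^*+\tfrac12\Big(\sum_i\sigma_ic_i\Big)^2 .$$

It remains to show that $Q(y)\ge Q^*+1$ if some triple is not aligned.

On a triple $T_l$ that is not aligned, $y$ arises from $v_l$ or $-v_l$ by negating one entry. We first compute the effect of negating one entry of $\nu$. Let $j=3l-2$. Using $A_l(\nu)=B_l(\nu)=0$, we find that negating the first, second or third entry increases $Q_l(\nu)$ by

$$2\alpha_j\beta_j\theta^2,\qquad 2(1+\theta)\big(\alpha_j\beta_{j+1}\theta+\alpha_{j+1}\beta_{j+2}\big),\qquad 2\alpha_{j+2}\beta_{j+2},$$

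respectively. Each of these numbers is at least $2\gamma$.

The coefficients of $Q_l$ lie in $[0,1]$. So adding a vector of $1$-norm at most $\Omega$ to a vector of $1$-norm at most $4D^l$ changes $Q_l$ by at most $4D^l\Omega+\Omega^2\le5\Omega D^l$. Consequently, every triple $T_l$ that is not aligned satisfies

$$Q_l(y)-Q_l(v_l)\ge2\gamma D^{2l}-10\Omega D^l\ge\gamma D^{2l}.$$

Let $i$ be the largest index of such a triple. For $l\le i$ we have $|A_l(y)|,|B_l(y)|\le5D^l$, and for $l>i$ we have $|A_l(y)|=|B_l(y)|=c_l\le\Omega$. Thus each of the fewer than $r^2/2$ products in (2) has absolute value at most $25\Omega D^{2i-1}$. We obtain

$$Q(y)-Q^*\ge\gamma D^{2i}-13r^2\Omega D^{2i-1}\ge1 .\qquad\square$$

We now realize the form $Q$ as the second-order term of a schedule.

**Theorem 1.** *Fix a rational $p\ge1$ and a nonempty open interval $\mathcal I\subseteq(0,\infty)$. Then $p$-NDS is NP-hard, even if the rates are pairwise distinct and lie in $\mathcal I$.*

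*Proof.* Write $p=g/h$ with coprime integers $g\ge h\geq1$. Fix a rational $Z>1$ such that $X=Z^h$ satisfies $X-1\in\mathcal I$. Then $X^p=Z^g$ is rational too. Let $\theta=Z^{-gh}$, and apply Lemma 1 to the given instance of Partition to obtain $d_1,\dots,d_N$ and $Q^*$.

***Construction.*** There will be $n=2m$ jobs, where $m>gN$ is specified below.

**Positions.** We call the first $m$ positions of an order the *left positions* $0,1,\dots,m-1$. The last $m$ positions are the *right positions* $m,\dots,2,1$, so the last job is in right position $1$.

Left position $i$ has *depth* $hi$, and right position $i$ has depth $gi$. A position of depth $\delta$ has *weight* $Z^{-\delta}$. Since $g$ and $h$ are coprime, two positions have the same depth exactly if they are left position $gj$ and right position $hj$ for some $j\ge1$. We call this pair the *$j$th tie*.

**Values.** Choose a rational $\mu\in(0,1)$ with

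$$(p-1)\,\mu=\frac1{X-1}-\frac p{X^p-1}.\tag{3}$$

For $p=1$ take $\mu=1/2$. For $p>1$, equation (3) determines $\mu$. The conditions $\mu>0$ and $\mu<1$ are then equivalent to $X^p-1>p(X-1)$ and $1-X^{-p}<p(1-X^{-1})$, respectively. Both hold by Bernoulli's inequality.

Let $M$ be the least positive integer such that $\mu M$ is an integer and $\min\{\mu,1-\mu\}M>\max_jd_j$. The *base value* of a position of depth $\delta$ is $M\sum_{\ell=1}^N\chi_\ell(\delta)$, where

$$\chi_\ell(\delta)=\begin{cases}1,&\delta<gh\ell,\\ 1-\mu,&\delta=gh\ell,\\ 0,&\delta>gh\ell.\end{cases}$$

We create one job for each position and give it a *value*. This is the base value of the position, with one exception: for $j\in[N]$, the two jobs created for the $j$th tie get the base value plus $d_j$ and the base value minus $d_j$.

All values are nonnegative integers. By the choice of $M$, a job created for a smaller depth has at least the value of a job created for a larger depth. Jobs created for depths beyond $ghN$ have value $0$. Hence the sum $\Gamma\geq1$ of all values does not depend on $m$.

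**Rates.** Let $\Delta=(1-1/Z)\,\theta^N$. Choose a rational $\varepsilon>0$ of polynomial length with

$$\varepsilon\le\frac{\Delta}{100p^3\Gamma^3}\qquad\text{and}\qquad Xe^{\varepsilon\Gamma}-1\in\mathcal I .$$

In particular $e^{\varepsilon\Gamma}\le2$. Let $m$ be the least integer greater than $gN$ such that $\tau=X^{-m}/(X-1)$ satisfies $(2pX+1)\tau\le\varepsilon^2/100$. Then $m=O(N+\log(1/\varepsilon))$, which is polynomial in the input length.

The *ideal factor* of a job of value $\rho$ is $Xe^{\varepsilon\rho}$. As actual factors we take pairwise distinct rationals in $1+\mathcal I$ whose logarithms differ from those of the ideal factors by at most $\varepsilon^2/(100pn)$. They can be computed in polynomial time. The bound $k$ is defined at the end of the proof.

***Correctness.*** Consider any order. Let $\rho^L_i$ and $\rho^R_i$ be the values of the jobs in left position $i$ and right position $i$. For larger indices $i$, for which there is no such position, put these numbers equal to $0$.

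The expansion of the objective is easiest to state in probabilistic terms. Let $I$ and $J$ be random nonnegative integers with $\Pr[I\ge i]=X^{-i}$ and $\Pr[J\ge i]=X^{-pi}$. Define

$$\xi=\sum_{i=0}^{I}\rho_i^L,\qquad \zeta=\sum_{i=1}^{J}\rho_i^R,\qquad E=\mathbb E\,\xi+\mathbb E\,\zeta,\qquad V=\operatorname{Var}\xi+p\operatorname{Var}\zeta .$$

Both $\xi$ and $\zeta$ take values in $[0,\Gamma]$, so $0\le V\le(1+p)\Gamma^2$. The number

$$\Phi_0=p\,(n\ln X+\varepsilon\Gamma)-p\ln(X-1)-\ln(1-X^{-p})$$

does not depend on the order.

**Claim 1.** *Every order satisfies*

$$\Big|\ln\sum_iC_i^p-\Big(\Phi_0-p\varepsilon E+\frac{p\varepsilon^2}2V\Big)\Big|\le\frac{\varepsilon^2}{10}.$$

*Proof of Claim 1.* By (1), passing from the actual to the ideal factors changes $\ln\sum_iC_i^p$ by at most $\varepsilon^2/100$. We therefore work with the ideal factors. They lie in $[X,2X]$, and their product satisfies $\ln\Pi=n\ln X+\varepsilon\Gamma$.

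Let $L_l$ be the product of the first $l$ factors and $R_i$ the product of the last $i$ factors, with $R_0=1$. By (1),

$$\Pi^{-p}\sum_iC_i^p=\sum_{i=0}^{n-1}R_i^{-p}\Big(\sum_{l=1}^{n-i}L_l^{-1}\Big)^p.\tag{4}$$

Put $U_m=\sum_{l=1}^mL_l^{-1}$ and $W_m=\sum_{i=0}^mR_i^{-p}$. Keeping only the terms with $i\le m$ and $l\le m$ shows that (4) is at least $U_m^pW_m$. Since all factors are at least $X$, it is at most $(U_m+\tau)^p(W_m+\tau)$.

Now consider the two series

$$U=\frac{\mathbb E\,e^{-\varepsilon\xi}}{X-1}=\sum_{i\ge0}X^{-(i+1)}e^{-\varepsilon(\rho^L_0+\dots+\rho^L_i)},\qquad W=\frac{\mathbb E\,e^{-p\varepsilon\zeta}}{1-X^{-p}}=\sum_{i\ge0}X^{-pi}e^{-p\varepsilon(\rho^R_1+\dots+\rho^R_i)} .$$

They begin with the terms of $U_m$ and $W_m$, and each tail is at most $\tau$. So $U^pW$ lies between the same two bounds as (4). As $U_m\ge1/(2X)$ and $W_m\ge1$, the logarithms of these bounds differ by at most $(2pX+1)\tau\le\varepsilon^2/100$. Up to this error,

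$$\ln\sum_iC_i^p=\Phi_0+p\ln\mathbb E\,e^{-\varepsilon\xi}+\ln\mathbb E\,e^{-p\varepsilon\zeta}.$$

For a random variable $Y$ with values in $[0,\Gamma]$, the first two derivatives of $s\mapsto\ln\mathbb E\,e^{-sY}$ at $0$ are $-\mathbb EY$ and $\operatorname{Var}Y$. The third derivative at any point is, up to sign, the third central moment of a distribution on $[0,\Gamma]$. Its absolute value is thus at most $\Gamma^3$. Taylor's theorem gives the stated expansion with a further error of at most $(p+p^3)\varepsilon^3\Gamma^3/6\le\varepsilon^2/300$. $\diamond$

Call an order *regular* if, for every depth, the positions of that depth hold the same values as the jobs created for them. The values in a regular order are described by a vector $y$ with $y_j=\pm d_j$. For $j\in[N]$, left position $gj$ holds its base value plus $y_j$, and right position $hj$ holds its base value minus $y_j$. Every such vector $y$ occurs.

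**Claim 2.** *All regular orders have the same value $E=E^*$. Every other order has $E\le E^*-\Delta$.*

*Proof of Claim 2.* The weight of left position $i$ is $\Pr[I\ge i]$, and that of right position $i$ is $\Pr[J\ge i]$. So $E$ is the sum of weight times value over all positions. Equivalently, $E$ is the sum over all integers $c\ge1$ of the weight of the set $P_c$ of positions that hold a value of at least $c$.

The size of $P_c$ does not depend on the order. In a regular order, $P_c$ consists of $|P_c|$ positions of smallest depth, and all these depths are at most $ghN$. This proves the first statement, and it shows that no order gives any $P_c$ a larger weight.

If an order is not regular, then for some $c$ the sorted list of depths of $P_c$ differs from the regular one. It is entrywise at least as large, and it is larger by at least $1$ in some entry. This loses weight at least $Z^{-ghN}(1-1/Z)=\Delta$. $\diamond$

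**Claim 3.** *There is a rational $V_0$, computable in polynomial time, such that every regular order with vector $y$ has $V=V_0+2(1+p)\,Q(y)$.*

*Proof of Claim 3.* Let $G_j$ and $H_j$ be the indicator variables of the events $I\ge gj$ and $J\ge hj$. Both events have probability $\theta^j$, and

$$\operatorname{Cov}(G_j,G_\ell)=\operatorname{Cov}(H_j,H_\ell)=\kappa_{j\ell}:=\theta^{\max\{j,\ell\}}-\theta^{j+\ell}.$$

In a regular order, $\xi=\bar\xi+\sum_jy_jG_j$ and $\zeta=\bar\zeta-\sum_jy_jH_j$, where the base values contribute

$$\bar\xi=M\sum_{\ell=1}^N\big(1+\min\{I,g\ell\}-\mu G_\ell\big),\qquad \bar\zeta=M\sum_{\ell=1}^N\big(\min\{J,h\ell\}-\mu H_\ell\big).$$

Therefore

$$V=\operatorname{Var}\bar\xi+p\operatorname{Var}\bar\zeta+2\sum_jy_j\big(\operatorname{Cov}(\bar\xi,G_j)-p\operatorname{Cov}(\bar\zeta,H_j)\big)+(1+p)\sum_{j,\ell}\kappa_{j\ell}\,y_jy_\ell.\tag{5}$$

We show that the linear term vanishes. Summing geometric series, separately for $j\ge\ell$ and $j<\ell$, gives

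$$\operatorname{Cov}(\min\{I,g\ell\},G_j)=\sum_{i=1}^{g\ell}\big(X^{-\max\{i,gj\}}-X^{-i-gj}\big)=g\min\{j,\ell\}\,\theta^j-\frac{\kappa_{j\ell}}{X-1}.$$

In the same way,

$$\operatorname{Cov}(\min\{J,h\ell\},H_j)=h\min\{j,\ell\}\,\theta^j-\frac{\kappa_{j\ell}}{X^p-1}.$$

Since $g=ph$, we get

$$\operatorname{Cov}(\bar\xi,G_j)-p\operatorname{Cov}(\bar\zeta,H_j)=M\sum_{\ell=1}^N\kappa_{j\ell}\Big(\frac p{X^p-1}-\frac1{X-1}+(p-1)\mu\Big),$$

which is zero by (3).

In the last sum of (5), the diagonal terms $\kappa_{jj}d_j^2$ do not depend on the signs. For $j<\ell$ we have $\kappa_{j\ell}=(1-\theta^j)\theta^\ell$, so the other terms sum to $2Q(y)$. The constant $V_0$ is rational and computable in polynomial time, because $\bar\xi$ and $\bar\zeta$ depend only on $\min\{I,gN\}$ and $\min\{J,hN\}$. $\diamond$

We can now finish the reduction. Put

$$V^*=V_0+2(1+p)Q^*,\qquad \Phi^*=\Phi_0-p\varepsilon E^*+\frac{p\varepsilon^2}2V^* .$$

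By Lemma 1 and Claim 3, every regular order has $V\ge V^*$. In particular $V^*\le(1+p)\Gamma^2$. Let $k$ be a rational with

$$\Phi^*+0.2\,\varepsilon^2\le p\ln k\le\Phi^*+0.8\,\varepsilon^2 .$$

Since $|\Phi^*|$ and $\log(1/\varepsilon)$ are polynomially bounded, such a $k$ can be computed in polynomial time.

Suppose that the Partition instance is a yes-instance. Then some regular order has $V=V^*$. By Claims 1 and 2 it satisfies $\ln\sum_iC_i^p\le\Phi^*+0.1\,\varepsilon^2$, and hence $\|C\|_p\le k$.

Suppose that it is a no-instance. Then every regular order has $V\ge V^*+(1+p)$, and therefore $\ln\sum_iC_i^p\ge\Phi^*+0.9\,\varepsilon^2$. For an order that is not regular, Claims 1 and 2 together with $V\ge0$ give

$$\ln\sum_iC_i^p\ \ge\ \Phi^*+p\varepsilon\Delta-\frac{p(1+p)}2\varepsilon^2\Gamma^2-0.1\,\varepsilon^2\ \ge\ \Phi^*+0.9\,\varepsilon^2,$$

where we used $\Delta\ge100p^3\Gamma^3\varepsilon$. So every order has $\|C\|_p>k$. $\square$

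The completion times of a given order can be computed exactly in polynomial time. The case $p=1$ therefore yields the following.

**Corollary 1.** *The decision versions of $1\,|\,p_j=1+b_jt\,|\sum C_j$, of $1\,|\,p_j=a_j+b_jt\,|\sum C_j$, and of $1\,|\,p_j=1+b_jt\,|\sum w_jC_j$ are NP-complete.*

## 3 Algorithmic results

Section 3.1 extends the V-shape property to all $p$-norms. Section 3.2 turns it into an approximation scheme. Throughout, the jobs are numbered so that $x_1\ge\dots\ge x_n\ge1$.

### 3.1 V-shaped optimal orders

An order is *V-shaped* if, for every $j$, the jobs $j,\dots,n$ occupy consecutive positions. The main step is to exclude a local maximum among the factors.

**Lemma 2.** *Let $p\ge1$ be real. No order that minimizes $\|C\|_p$ contains three consecutive jobs with factors $u,v,w$ such that $v>u$ and $v>w$.*

*Proof.* Suppose that an optimal order contains three such jobs, the first of which starts at time $t$. The first two complete at times $c=1+ut$ and $e=1+vc$.

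Let $f(z)=z^p$, and let $\langle y,z\rangle$ denote the average of $f'$ over $[y,z]$. This average is nondecreasing in both endpoints. Let $\Psi(y)$ be the sum of the $p$th powers of the completion times of the third job and all later jobs, when the third job starts at time $y$. Each of these completion times is an affine function of $y$ with positive coefficients. Hence $\Psi'(y)/f'(y)$ is nonincreasing for $y>0$. Put $K=\Psi'(e)/f'(e)>0$.

Exchange the first two jobs. They then complete at times $1+vt$ and $e-(v-u)$. The second of these is smaller than $e$, so optimality implies

$$f(1+vt)-f(c)>\Psi(e)-\Psi(e-(v-u))\ge K(v-u)\,\langle e-(v-u),e\rangle .$$

In particular $t>0$. Divide by $v-u$ and shift the last interval down by $1$ to obtain

$$K<t\,\frac{\langle c,\,1+vt\rangle}{\langle u(1+vt),\,vc\rangle}.\tag{6}$$

Now exchange the last two jobs instead. The middle position then completes at time $1+wc$. The third position completes at time $1+we'$, where $e'=e+v/w-1$. Optimality implies

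$$(v-w)\,c\,\langle1+wc,e\rangle\le\Psi(e')-\Psi(e)\le K\,\frac{v-w}w\,\langle e,e'\rangle .$$

Since $w\ge1$ and $e+v-1=v(1+c)$, this gives

$$K\ge c\,\frac{\langle1+c,\,e\rangle}{\langle e,\,v(1+c)\rangle}.\tag{7}$$

To compare (6) and (7), put $\varphi_q(s)=f'(1+s(q-1))$ for $q\ge1$ and $s\in[0,1]$. Let

$$F(s)=\int_0^s\varphi_v\Big/\int_s^1\varphi_v ,$$

which is an increasing function on $(0,1)$.

Let $s_2=c/(1+c)$. The two intervals in (7) are the images of $[0,s_2]$ and $[s_2,1]$ under $s\mapsto(1+c)(1+s(v-1))$. The right side of (7) therefore equals $c\,\frac{1-s_2}{s_2}F(s_2)=F(s_2)$.

Let $s_1=(c-1)/c$. The upper interval in (6) is the image of $[0,s_1]$ under $s\mapsto c\,(1+s(v/u-1))$. The lower one is the image of $[s_1,1]$ under $u$ times this map. Since $u\ge1$, we have $\varphi_{v/u}\le\varphi_v\le u^{p-1}\varphi_{v/u}$. The right side of (6) is therefore at most $t\,\frac{1-s_1}{s_1}F(s_1)=F(s_1)/u$.

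Thus $F(s_2)\le K<F(s_1)$, which contradicts $s_1<s_2$. $\square$

**Theorem 2.** *For every real $p\ge1$ and all nonnegative rates, some order that minimizes $\|C\|_p$ is V-shaped.*

*Proof.* If the factors are pairwise distinct, then by Lemma 2 they first decrease and then increase along any optimal order. Such an order is V-shaped.

In general, replace $x_j$ by $x_j+(n-j)\eta$ with $\eta>0$, which makes the factors distinct. There are finitely many orders, so one V-shaped order is optimal for a sequence of values of $\eta$ tending to $0$. By continuity it is optimal for $\eta=0$. $\square$

### 3.2 A fully polynomial-time approximation scheme

A V-shaped order can be built from the outside in, by placing each job in the first or the last free position. The start time of the last free position is not yet known when we fill it. We therefore maintain a deadline for the unplaced jobs in addition to their start time. Both are rounded geometrically, a standard way of turning dynamic programs into approximation schemes (see [16]).

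**Theorem 3.** *Fix a rational $p\ge1$. Given nonnegative rational rates and $\varepsilon\in(0,1]$, one can compute an order whose $p$-norm is at most $1+\varepsilon$ times the minimum, in time polynomial in the input length and $1/\varepsilon$.*

*Proof.* Let $\delta=\varepsilon/(2n+2)$, so that $(1+\delta)^{n+1}\le1+\varepsilon\le2$. Let the grid $\mathcal G$ consist of $0$ and the powers $1,\,1+\delta,\,(1+\delta)^2,\dots$, up to the first one that is at least $2n\Pi$. Its size is $O(\delta^{-1}\log(2n\Pi))$. Write $\operatorname{up}(y)$ for the least grid point that is at least $y$.

We compute a table $T(j,t,z)$ for $j\in[n+1]$ and $t,z\in\mathcal G$. Set $T(n+1,t,z)=0$ if $t\le z$, and $T(n+1,t,z)=\infty$ otherwise. For $j\le n$, let $T(j,t,z)$ be the minimum of the following numbers, or $\infty$ if there are none:

1. $(t')^p+T(j+1,t',z)$, where $t'=\operatorname{up}(1+x_jt)$, provided that this grid point exists;
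2. $z^p+T(j+1,t,z')$, for every $z'\in\mathcal G$ with $1+x_jz'\le z$.

The first option puts job $j$ before the jobs $j+1,\dots,n$, and the second puts it after them. By downward induction on $j$, every finite entry $T(j,t,z)$ yields an order of the jobs $j,\dots,n$ with the following property. If it is started at any time in $[0,t]$, then it finishes by time $z$, and the $p$th powers of its completion times sum to at most $T(j,t,z)$. We output the order belonging to $\min_zT(1,0,z)$.

For the guarantee, take an optimal V-shaped order, which exists by Theorem 2, and let $C_1,\dots,C_n$ be its completion times. Define $\hat C_0=0$ and $\hat C_i=\operatorname{up}(1+x_{(i)}\hat C_{i-1})$. By induction, $\hat C_i\le(1+\delta)^iC_i$. These grid points exist because $C_i\le n\Pi$ by (1).

Suppose that the jobs $j,\dots,n$ occupy positions $i+1,\dots,i'$ of this order. Job $j$ is in position $i+1$ or $i'$. In the first case use option 1, and in the second use option 2 with $z'=\hat C_{i'-1}$. Downward induction on $j$ then gives

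$$T(j,\hat C_i,\hat C_{i'})\le\sum_{l=i+1}^{i'}\hat C_l^{\,p}.$$

For $j=1$ this shows that the output has $p$-norm at most $(1+\delta)^n\|C\|_p$.

The table is filled with $O(n|\mathcal G|^3)$ operations. If $p$ is not an integer, we replace the $p$th power of each grid point by a rational upper bound that is accurate within a factor $1+\delta$. All numbers then have polynomial length, and the ratio is at most $(1+\delta)^{n+1}\le1+\varepsilon$. $\square$

## 4 Conclusion and Outlook

Sequencing linearly deteriorating jobs is NP-hard for the total completion time and for every other $p$-norm with finite rational $p$, although it is easy for the makespan. In each of the hard cases it admits an FPTAS.

Our reduction uses rates with long binary expansions. We do not know whether the problem is strongly NP-hard, or whether it stays hard for integer rates. Theorem 3 does not answer the first question, because the objective values are not polynomially bounded integers even when the input is given in unary. The ties in our construction also require $p$ to be rational, so irrational exponents would need a further argument. Finally, Theorem 2 relies on a common basic processing time. It would be interesting to know whether $1\,|\,p_j=a_j+b_jt\,|\sum C_j$ admits an approximation scheme.

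## References

[1] A. Bachman, A. Janiak, and M. Y. Kovalyov. Minimizing the total weighted completion time of deteriorating jobs. *Information Processing Letters* 81, 2002.

[2] T. Badics and E. Boros. Minimization of half-products. *Mathematics of Operations Research* 23, 1998.

[3] S. Browne and U. Yechiali. Scheduling deteriorating jobs on a single processor. *Operations Research* 38, 1990.

[4] J. Chen, D. Hermelin, and M. Sorge. On computing centroids according to the $p$-norms of Hamming distance vectors. arXiv, 2018; *Proceedings of ESA*, 2019.

[5] T. C. E. Cheng, Q. Ding, and B. M. T. Lin. A concise survey of scheduling with time-dependent processing times. *European Journal of Operational Research* 152, 2004.

[6] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[7] S. Gawiejnowicz. A review of four decades of time-dependent scheduling: main results, new topics, and open problems. *Journal of Scheduling* 23, 2020.

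[8] S. Gawiejnowicz and W. Kurc. Structural properties of time-dependent scheduling problems with the $l_p$ norm objective. *Omega* 57, 2015.

[9] S. Gawiejnowicz and W. Kurc. New results for an open time-dependent scheduling problem. *Journal of Scheduling* 23, 2020.

[10] S. Gawiejnowicz, W. Kurc, and L. Pankowska. Analysis of a time-dependent scheduling problem by signatures of deterioration rate sequences. *Discrete Applied Mathematics* 154, 2006.

[11] J. N. D. Gupta and S. K. Gupta. Single facility scheduling with nonlinear processing times. *Computers & Industrial Engineering* 14, 1988.

[12] W. Kubiak. Completion time variance minimization on a single machine is difficult. *Operations Research Letters* 14, 1993.

[13] G. Mosheiov. V-shaped policies for scheduling deteriorating jobs. *Operations Research* 39, 1991.

[14] G. Mosheiov. Scheduling jobs under simple linear deterioration. *Computers & Operations Research* 21, 1994.

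[15] K. M. Ocetkiewicz. A FPTAS for minimizing total completion time in a single machine time-dependent scheduling problem. *European Journal of Operational Research* 203, 2010.

[16] G. J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? *INFORMS Journal on Computing* 12, 2000.

[17] NP-completeness of the airplane refueling problem. arXiv:2612.10978, 2026.
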